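\documentclass[orivec,envcountsame]{llncs}

\usepackage[margin=1in]{geometry}
\usepackage{proof}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cmll}
\usepackage{MnSymbol}

\def\limp{\multimap}
\def\excl{\leftY}
\def\seq{\Rightarrow}
\def\merge{\bullet}
\def\filldn{\mathrm{FILL}{\scriptstyle dn}}
\def\biilldn{\mathrm{BiILL}{\scriptstyle dn}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Vc{\mathcal{V}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dn}{{\downarrow}}

\title{Completeness and Conservativity for Full Intuitionistic Linear Logic
from a Single Phase Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Full Intuitionistic Linear Logic (FILL) has a par as well as a tensor and an
intuitionistic linear implication. Giving par an adjoint, called exclusion, yields
Bi-Intuitionistic Linear Logic (BiILL). Clouston, Dawson, Gor\'e and Tiu proved
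that a cut-free nested sequent calculus is sound and complete for FILL, and that
BiILL is conservative over FILL. Their proof passes through three further calculi,
a cut-elimination theorem and a rule permutation argument. We replace all of these
by one model. The monotone maps from a poset to the facts of a phase space always
form a model of BiILL. For a suitable poset and phase space, one induction on
formulae shows that every FILL-formula true in this model has a cut-free proof.
Together with soundness, this gives both parts of the theorem. We also give an
independent half-page proof of conservativity alone, which uses no calculus.
\end{abstract}

\section{Introduction}

Hyland and de Paiva's Full Intuitionistic Linear Logic (FILL)~\cite{HdP} has the
multiplicative connectives $\otimes$, $\parr$ and $\limp$ and the units $I$ and
$\bot$, but no involutive negation. Implication is adjoint to tensor, and par is
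tied to tensor only by the law of \emph{weak distributivity}:
\begin{equation}\label{eq:wd}
a\otimes(b\parr c)\;\le\;(a\otimes b)\parr c.
\end{equation}
Cut-free calculi for this logic were slow to appear. The obvious sequent calculus
needs cut~\cite{Schellinx}, and so does the original calculus with term
assignments~\cite{Bierman}. The repairs of Bierman and Bellin~\cite{Bierman} and of
Br\"auner and de Paiva (see~\cite{BdP} for a recent account) annotate proofs to
record which conclusions depend on which hypotheses.

Clouston, Dawson, Gor\'e and Tiu~\cite{CDGT} removed the annotations by nesting
sequents inside one another. They also introduced Bi-Intuitionistic Linear Logic
(BiILL), in which par has a left adjoint $\excl$, called \emph{exclusion}. Their
main theorem says that their cut-free nested calculus $\filldn$ proves exactly the
FILL-valid formulae, and that BiILL is conservative over FILL. The hard step is to
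find a $\filldn$-proof of a BiILL-valid FILL-formula. They first obtain a proof in a
display calculus and remove its cuts by Belnap's theorem. They translate the result
into a shallow nested calculus, and then into a deep one, $\biilldn$, by permuting
six structural rules above the other rules. Finally they observe that the
resulting proof lies in $\filldn$. The case analysis is large enough to have
motivated a later formalisation~\cite{DCGT}.

We know of no shorter route in the literature. Bellin and Heijltjes~\cite{BH} give
proof nets for BiILL, but only without units. Greco and Palmigiano~\cite{GP} obtain
conservativity results for display calculi of linear logics from canonical
extensions. There the algebras are lattices and par distributes over finite meets,
whereas models of FILL need satisfy neither condition.

We take the hard step directly. Consider Kripke models whose truth values are the
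facts of a phase space for \emph{classical} linear logic. Tensor and par are
computed world by world, and implication quantifies over later worlds. Every such
model also interprets exclusion, by quantifying over earlier worlds. It therefore
suffices to build one of them from $\filldn$-provability. A FILL-formula that is
BiILL-valid is true in that model, and so is provable. Thus conservativity comes
with completeness, and $\filldn$ is the only calculus we need. We never transform
a derivation. The only result we import is the elementary fact that a phase space
is a model of classical linear logic.

Most of the ingredients are known. Phase spaces are due to Girard~\cite{Girard}, and
the form of our induction (Lem.~\ref{lem:truth}) is Okada's method for semantic
cut-elimination~\cite{Okada}. The clauses for $\limp$ and $\excl$ are those of Kripke
and Rauszer~\cite{Rauszer}, read in a phase space. Kripke models with values in
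residuated structures have been used for other substructural logics, see
e.g.~\cite{Fussner}, and words are the usual addresses for nodes of nested
sequents~\cite{Fitting}. Our soundness proof condenses that of~\cite{CDGT}. What we
add is the use of these models for FILL and BiILL, and a choice of phase space
(Def.~\ref{def:pole}) that needs no admissibility lemmas about the calculus.

Sec.~\ref{sec:logic} gives the definitions, Sec.~\ref{sec:complete} proves
completeness, and Sec.~\ref{sec:conserv} proves soundness and deduces the theorem.
The proof does not use the appendices. App.~\ref{app:embed} proves conservativity
alone by a purely order-theoretic argument, and App.~\ref{app:biill} extends our
completeness proof to $\biilldn$.

\section{Logics and Nested Sequents}\label{sec:logic}

\subsection{Syntax and Semantics}

\begin{definition}
BiILL-\emph{formulae} are built from propositional variables $p$ and the units
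$I,\bot$ by $\otimes$, $\parr$, $\limp$ and $\excl$. Those without $\excl$ are
FILL-\emph{formulae}. We give $\otimes$ and $\parr$ precedence over $\limp$ and
$\excl$.
\end{definition}

\begin{definition}\label{def:alg}
A \emph{weakly distributive poset} is a poset with two commutative monoid structures
$(\otimes,I)$ and $(\parr,\bot)$ whose operations are monotone and
satisfy~\eqref{eq:wd}. The \emph{implication} $a\limp b$ and the \emph{exclusion}
$a\excl b$, when they exist, are the elements such that for all $x$
\[
x\otimes a\le b \iff x\le a\limp b,
\qquad\qquad
a\le b\parr x \iff a\excl b\le x.
\]
The poset is a FILL-\emph{algebra} if all implications exist, and a
BiILL-\emph{algebra} if all exclusions exist as well. A formula $A$ is FILL-
(resp.\ BiILL-) \emph{valid} if $I\le\sem{A}$ for every valuation of the variables in
every FILL- (resp.\ BiILL-) algebra, where $\sem{A}$ is the value of $A$.
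\end{definition}

\begin{remark}
In~\cite{CDGT} validity asks for an arrow $I\to\sem{A}$ in every category with the
corresponding structure. The two notions agree. An algebra is such a category.
Conversely, a category gives an algebra if we put $a\le b$ when there is an arrow
$a\to b$, and identify objects that lie below each other.
\end{remark}

\subsection{The Deep Inference Calculus}

A \emph{nested sequent} has the form $\Gamma\seq\Tc$, where $\Gamma$ is a finite
multiset of FILL-formulae and $\Tc$ is a finite multiset of FILL-formulae and nested
sequents. It is thus a finite rooted tree with a left and a right multiset of
formulae at each node. A \emph{context} $X[~]$ is a nested sequent with one subtree,
possibly the whole tree, replaced by a hole. A sequent, context or multiset is
\emph{hollow} if no formula occurs in it.

We \emph{merge} two nested sequents of the same shape by identifying their trees and
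taking multiset unions at each node. The set of possible results is written
$S_1\merge S_2$. Contexts are merged in the same way, with the holes identified. A
member of $\Tc_1\merge\Tc_2$ is formed by pooling the formulae of $\Tc_1$ and $\Tc_2$,
pairing off their sequents, and merging each pair.

Fig.~\ref{fig:rules} lists the rules of $\filldn$ from~\cite{CDGT}. A formula $A$ is
\emph{provable} if the sequent $\cdot\seq A$ is, where $\cdot$ is the empty multiset.

\begin{figure}[t]
{\small
Axioms, where $X[~]$ and $\Vc$ are hollow:
\[
\infer[id]{X[p\seq p,\Vc]}{}
\qquad
\infer[I_r]{X[\cdot\seq I,\Vc]}{}
\qquad
\infer[\bot_l]{X[\bot\seq\Vc]}{}
\]
Propagation rules:
\[
\infer[pl_1]{X[\Gamma,A\seq(\Gamma'\seq\Tc'),\Tc]}{X[\Gamma\seq(A,\Gamma'\seq\Tc'),\Tc]}
\qquad
\infer[pr_2]{X[\Gamma\seq\Tc,(\Gamma'\seq\Tc',A)]}{X[\Gamma\seq\Tc,A,(\Gamma'\seq\Tc')]}
\]
Logical rules with one premise:
\[
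\infer[I_l]{X[\Gamma,I\seq\Tc]}{X[\Gamma\seq\Tc]}
\qquad
\infer[\bot_r]{X[\Gamma\seq\Tc,\bot]}{X[\Gamma\seq\Tc]}
\qquad
\infer[\limp_r]{X[\Gamma\seq\Tc,A\limp B]}{X[\Gamma\seq\Tc,(A\seq B)]}
\]
\[
\infer[\otimes_l]{X[\Gamma,A\otimes B\seq\Tc]}{X[\Gamma,A,B\seq\Tc]}
\qquad
\infer[\parr_r]{X[\Gamma\seq A\parr B,\Tc]}{X[\Gamma\seq A,B,\Tc]}
\]
Logical rules with two premises, where $X[~]\in X_1[~]\merge X_2[~]$ and
$\Tc\in\Tc_1\merge\Tc_2$:
\[
\infer[\otimes_r]{X[\Gamma_1,\Gamma_2\seq A\otimes B,\Tc]}
 {X_1[\Gamma_1\seq A,\Tc_1] & X_2[\Gamma_2\seq B,\Tc_2]}
\qquad
\infer[\parr_l]{X[\Gamma_1,\Gamma_2,A\parr B\seq\Tc]}
 {X_1[\Gamma_1,A\seq\Tc_1] & X_2[\Gamma_2,B\seq\Tc_2]}
\]
\[
\infer[\limp_l]{X[\Gamma_1,\Gamma_2,A\limp B\seq\Tc]}
 {X_1[\Gamma_1\seq A,\Tc_1] & X_2[\Gamma_2,B\seq\Tc_2]}
\]
}
\caption{The calculus $\filldn$.}
\label{fig:rules}
\end{figure}

\section{Phase Models and Completeness}\label{sec:complete}

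\subsection{Monotone Phase Models}

A \emph{phase space} is a commutative monoid $M$ with a subset $P$. For
$U,V\subseteq M$ put $UV=\{uv\mid u\in U,\ v\in V\}$ and
$U^\perp=\{m\mid mu\in P\text{ for all }u\in U\}$. Sets of the form $U^\perp$ are
called \emph{facts}. We recall their basic properties~\cite{Girard}. Under inclusion
the facts form a complete lattice $Q$, in which meets are intersections and
$(-)^\perp$ is an order-reversing involution. With
\[
a\otimes b=(ab)^{\perp\perp},\qquad I=P^\perp,\qquad
a\parr b=(a^\perp b^\perp)^\perp,\qquad \bot=P=\{1\}^\perp,
\]
the lattice $Q$ is a weakly distributive poset, and
\begin{equation}\label{eq:star}
a\otimes b\subseteq c\iff a\subseteq b^\perp\parr c.
\end{equation}

\begin{lemma}\label{lem:model}
For any poset $W$, the monotone maps $W\to Q$ form a BiILL-algebra. The order,
$\otimes$, $\parr$, $I$ and $\bot$ are defined pointwise, and
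\[
(f\limp g)(w)=\bigcap_{v\ge w} f(v)^\perp\parr g(v),
\qquad\qquad
(f\excl g)(w)=\bigvee_{v\le w} f(v)\otimes g(v)^\perp .
\]
\end{lemma}
\begin{proof}
All the maps just defined are monotone, and the laws of a weakly distributive poset
hold pointwise. Let $e,f,g$ be monotone. By~\eqref{eq:star}, $e\otimes f\le g$ says
that $e(v)\subseteq f(v)^\perp\parr g(v)$ for all $v$. Since $e$ is monotone, this
holds iff $e(w)\subseteq f(v)^\perp\parr g(v)$ whenever $w\le v$, that is, iff
$e\le f\limp g$. Likewise $f\le g\parr e$ says that
$f(v)\otimes g(v)^\perp\subseteq e(v)$ for all $v$. This holds iff
$f(v)\otimes g(v)^\perp\subseteq e(w)$ whenever $v\le w$, that is, iff
$f\excl g\le e$.
\qed
\end{proof}

\subsection{The Syntactic Model}

From now on $W$ is the set of finite words over $\mathbb{N}$, with $w\le v$ when $w$
is a prefix of $v$. Finite rooted trees are ordered similarly, with each node below
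its descendants. Let $M$ be the free commutative monoid on the symbols $A^l_w$ and
$A^r_w$, where $A$ is a FILL-formula and the \emph{label} $w$ is in $W$.

\begin{definition}\label{def:pole}
A \emph{placement} is a monotone map $h$ from $W$ to a finite rooted tree $T$. For
$m\in M$, let $h(m)$ be the nested sequent on the tree $T$ that has one copy of $A$
on the left of node $h(w)$ for each factor $A^l_w$ of $m$, and one on the right for
each factor $A^r_w$. We put
\[
P=\{\,m\in M\mid h(m)\text{ is $\filldn$-provable for every placement }h\,\}.
\]
\end{definition}

Quantifying over all placements spares us from proving that nodes of a provable
sequent can be added or collapsed.

\begin{lemma}\label{lem:closure}
Let $m,n\in M$ and $w\in W$. The set $P$ contains $p^l_w\,p^r_w$, $I^r_w$ and
$\bot^l_w$, and is closed under the following rules, where $v\ge w$:
\[
\infer[I_l]{m\,I^l_w}{m}
\qquad
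\infer[\bot_r]{m\,\bot^r_w}{m}
\qquad
\infer[\otimes_l]{m\,(A\otimes B)^l_w}{m\,A^l_w B^l_w}
\qquad
\infer[\parr_r]{m\,(A\parr B)^r_w}{m\,A^r_w B^r_w}
\]
\[
\infer[\otimes_r]{mn\,(A\otimes B)^r_w}{m\,A^r_w & n\,B^r_w}
\qquad
\infer[\parr_l]{mn\,(A\parr B)^l_w}{m\,A^l_w & n\,B^l_w}
\qquad
\infer[\limp_l]{mn\,(A\limp B)^l_w}{m\,A^r_w & n\,B^l_w}
\]
\[
\infer[pl]{m\,A^l_w}{m\,A^l_v}
\qquad
\infer[pr]{m\,A^r_v}{m\,A^r_w}
\qquad
\infer[\limp_r]{m\,(A\limp B)^r_w}{m\,A^l_u B^r_u\ \text{ for all }u\ge w}
\]
\end{lemma}
\begin{proof}
Fix a placement $h:W\to T$. It sends the three listed elements to axioms. It sends
each rule in the first two rows to an instance, at the node $h(w)$, of the rule of
the same name in Fig.~\ref{fig:rules}. For the second row, note that $h(m)$ and $h(n)$
lie on the same tree and $h(mn)$ is a merge of them. For $pl$ and $pr$ we have
$h(w)\le h(v)$, so we apply $pl_1$ or $pr_2$ once for each edge between these nodes.

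For $\limp_r$, choose $k\in\mathbb{N}$ such that $u=wk$ is not a prefix of any label
in $m$. Attach a new leaf $t$ to $T$ as a child of $h(w)$. Put $h'(x)=t$ if $x\ge u$,
and $h'(x)=h(x)$ otherwise. Then $h'$ is monotone: the only case to check is $x\le y$
with $y\ge u$ and $x\not\ge u$, and then $x\le w$, so $h'(x)\le h(w)<t=h'(y)$. Hence
$h'(m\,A^l_uB^r_u)$ is provable. By the choice of $u$, this sequent is $h(m)$ with
an extra child $(A\seq B)$ at $h(w)$. The rule $\limp_r$ of Fig.~\ref{fig:rules} now
yields $h(m\,(A\limp B)^r_w)$.
\qed
\end{proof}

We interpret formulae in the BiILL-algebra that Lem.~\ref{lem:model} gives for this
$W$, $M$ and $P$, using the valuation $\sem{p}(w)=\{p^r_w\}^\perp$. This map is
monotone by $pr$.

\begin{lemma}\label{lem:truth}
For every FILL-formula $C$ and $w\in W$, we have $C^l_w\in\sem{C}(w)$ and
$C^r_w\in\sem{C}(w)^\perp$.
\end{lemma}
\begin{proof}
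By induction on $C$, using Lem.~\ref{lem:closure}. For $C=p$, the first claim says
that $p^l_w\,p^r_w\in P$, and the second that $p^r_w\in\{p^r_w\}^{\perp\perp}$. For the
units, we have $I^l_w,\bot^r_w\in P^\perp$ by $I_l$ and $\bot_r$, and
$I^r_w,\bot^l_w\in P=P^{\perp\perp}$. In the other cases write $a_v=\sem{A}(v)$ and
$b_v=\sem{B}(v)$. By the induction hypothesis, $x\,A^r_v\in P$ for all $x\in a_v$ and
$x\,A^l_v\in P$ for all $x\in a_v^\perp$, and similarly for $B$.

$C=A\otimes B$: here $\sem{C}(w)=(a_wb_w)^{\perp\perp}$. If $m\in(a_wb_w)^\perp$ then
$m\,A^l_wB^l_w\in P$, so $m\,C^l_w\in P$ by $\otimes_l$. Thus $C^l_w\in\sem{C}(w)$.
If $x\in a_w$ and $y\in b_w$ then $x\,A^r_w$ and $y\,B^r_w$ are in $P$, so
$xy\,C^r_w\in P$ by $\otimes_r$. Thus $C^r_w\in(a_wb_w)^\perp=\sem{C}(w)^\perp$.

$C=A\parr B$: here $\sem{C}(w)^\perp=(a_w^\perp b_w^\perp)^{\perp\perp}$. Repeat the
previous case with $a_w^\perp,b_w^\perp$ for $a_w,b_w$ and with $l$ and $r$
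exchanged, using $\parr_r$ and $\parr_l$.

$C=A\limp B$: here $\sem{C}(w)=\bigcap_{v\ge w}(a_vb_v^\perp)^\perp$. If $v\ge w$,
$x\in a_v$ and $y\in b_v^\perp$, then $x\,A^r_v$ and $y\,B^l_v$ are in $P$. So
$xy\,C^l_v\in P$ by $\limp_l$, and $xy\,C^l_w\in P$ by $pl$. Thus
$C^l_w\in\sem{C}(w)$. If $m\in\sem{C}(w)$ then $m\,A^l_vB^r_v\in P$ for all $v\ge w$,
because $A^l_v\in a_v$ and $B^r_v\in b_v^\perp$. So $m\,C^r_w\in P$ by $\limp_r$. Thus
$C^r_w\in\sem{C}(w)^\perp$.
\qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Every BiILL-valid FILL-formula is $\filldn$-provable.
\end{theorem}
\begin{proof}
Let $A$ be such a formula and take any $w\in W$. By validity,
$1\in P^\perp\subseteq\sem{A}(w)$, so $A^r_w\in P$ by Lem.~\ref{lem:truth}. The
placement into the one-node tree sends $A^r_w$ to $\cdot\seq A$.
\qed
\end{proof}

\section{Soundness and Conservativity}\label{sec:conserv}

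Fix a FILL-algebra and a valuation, and let formulae stand for their values. We read
$\Gamma$ as the tensor of its members, $\Tc$ as the par of its members, and
$\Gamma\seq\Tc$ as $\Gamma\limp\Tc$. Empty tensors are $I$ and empty pars are $\bot$.
A context then denotes a monotone function $a\mapsto X[a]$.

Each of the following inequalities is two applications of~\eqref{eq:wd}:
\begin{equation}\label{eq:two}
a\otimes b\otimes(s\parr t)\le(a\otimes s)\parr(b\otimes t),
\qquad\qquad
(a\parr s)\otimes(b\parr t)\le(a\otimes b)\parr s\parr t.
\end{equation}
By the adjunction for $\limp$ they give, respectively,
\begin{align}
(c\limp s)\parr(d\limp t)&\;\le\;c\otimes d\limp s\parr t,\label{eq:par}\\
(c\limp a\parr s)\otimes(d\limp b\parr t)&\;\le\;
 c\otimes d\limp(a\otimes b)\parr s\parr t.\label{eq:tens}
\end{align}
Since $I\limp t=t$, a special case of~\eqref{eq:par} is
\begin{equation}\label{eq:grishin}
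(c\limp s)\parr t\;\le\;c\limp s\parr t.
\end{equation}

\begin{lemma}\label{lem:merge}
\begin{enumerate}
\item[(i)] If $\Vc$ and $X[~]$ are hollow then $\Vc=\bot$ and $X[a]=a$.
\item[(ii)] If $\Tc\in\Tc_1\merge\Tc_2$ then $\Tc_1\parr\Tc_2\le\Tc$.
\item[(iii)] If $X[~]\in X_1[~]\merge X_2[~]$ then
 $X_1[a]\otimes X_2[b]\le X[a\otimes b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is an induction on nesting depth. For (i), use $I\limp a=a=a\parr\bot$. For
(ii), apply~\eqref{eq:par} and then the induction hypothesis to each pair of merged
sequents. Part (iii) is trivial when the contexts are holes. Otherwise $X_i[~]$ is
$\Gamma_i\seq Y_i[~],\Tc_i$ and $X[~]$ is $\Gamma_1,\Gamma_2\seq Y[~],\Tc$, where
$Y[~]\in Y_1[~]\merge Y_2[~]$ and $\Tc\in\Tc_1\merge\Tc_2$. Apply~\eqref{eq:tens},
then the induction hypothesis and (ii).
\qed
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
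If a nested sequent $S$ is $\filldn$-provable then $I\le S$.
\end{theorem}
\begin{proof}
By induction on the proof. By Lem.~\ref{lem:merge}(i) the axioms have the values
$p\limp p$, $I\limp I$ and $\bot\limp\bot$, all above $I$. The logical rules with one
premise leave the value unchanged.

For the propagation rules we show that the value can only increase. As contexts are
monotone, we may ignore $X[~]$. For $pr_2$, apply~\eqref{eq:grishin} to
$(\Gamma'\limp\Tc')\parr A$. For $pl_1$, put $s=\Gamma'\limp\Tc'$. Then by currying
and~\eqref{eq:grishin} the premise has the value
\[
\Gamma\limp(A\limp s)\parr\Tc\;\le\;\Gamma\limp(A\limp s\parr\Tc)
\;=\;\Gamma\otimes A\limp s\parr\Tc,
\]
which is the value of the conclusion.

Now take a rule with premises $X_1[S_1]$, $X_2[S_2]$ and conclusion $X[S_0]$. The
induction hypothesis and Lem.~\ref{lem:merge}(iii) give $I\le X[S_1\otimes S_2]$, so
it suffices to show $S_1\otimes S_2\le S_0$. By Lem.~\ref{lem:merge}(ii) we may replace
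$\Tc$ in $S_0$ by $\Tc_1\parr\Tc_2$. The case $\otimes_r$ is then~\eqref{eq:tens}. For
the other two rules put $e_i=S_i\otimes\Gamma_i$. For $\parr_l$ we have
$e_1\otimes A\le\Tc_1$ and $e_2\otimes B\le\Tc_2$, so by~\eqref{eq:two}
\[
e_1\otimes e_2\otimes(A\parr B)\;\le\;(e_1\otimes A)\parr(e_2\otimes B)
\;\le\;\Tc_1\parr\Tc_2.
\]
For $\limp_l$ we have $e_1\le A\parr\Tc_1$ and $e_2\otimes B\le\Tc_2$, so
by~\eqref{eq:wd}
\[
e_1\otimes e_2\otimes(A\limp B)\;\le\;
\Tc_1\parr\bigl(e_2\otimes(A\limp B)\otimes A\bigr)\;\le\;\Tc_1\parr\Tc_2.
\]
In both cases the adjunction for $\limp$ gives $S_1\otimes S_2\le S_0$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
For a FILL-formula $A$ the following are equivalent: (i) $A$ is FILL-valid; (ii) $A$ is
BiILL-valid; (iii) $A$ is $\filldn$-provable. That is, $\filldn$ is sound and cut-free
complete for FILL, and BiILL is conservative over FILL.
\end{theorem}
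\begin{proof}
Every BiILL-algebra is a FILL-algebra, so (i) implies (ii). Thm.~\ref{thm:complete}
leads from (ii) to (iii), and Thm.~\ref{thm:sound} from (iii) to (i), since
$\cdot\seq A$ has the value $I\limp A=A$.
\qed
\end{proof}

It follows that any calculus sound for BiILL, such as the display calculus
of~\cite{CDGT}, proves only FILL-valid FILL-formulae. The NP-completeness of FILL is
deduced in~\cite{CDGT} by examining $\filldn$-proofs once Thm.~\ref{thm:main} is known,
and we have nothing to add to that step.

\section{Conclusion}

We have obtained the completeness of $\filldn$ and the conservativity of BiILL from a
single model. It is built from the proofs of a calculus without exclusion, yet it
interprets exclusion because its truth values form a complete lattice with a classical
negation. We close with three comments on the scope of the argument.

\noindent
\textbf{Kripke semantics.} The proof also shows that FILL is sound and complete for
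the algebras of Lem.~\ref{lem:model}. In this sense FILL is related to classical
multiplicative linear logic as intuitionistic logic is to classical logic.

\noindent
\textbf{Proof transformations.} Like Thm.~\ref{thm:main} itself, our argument concerns
only provability. The syntactic route of~\cite{CDGT} additionally gives explicit
translations between calculi, which we do not recover.

\noindent
\textbf{Additives.} In our models par preserves meets, as it must when it has a left
adjoint. They are therefore unsuitable for an additive extension of FILL that lacks this
law, in line with the failure of conservativity noted in~\cite{CDGT}.

\appendix

\section{Conservativity via Downsets and Upsets}\label{app:embed}

A reader who wants only conservativity needs nothing beyond Def.~\ref{def:alg} and this
appendix. We use the standard downset completion, the poset case of Day
convolution~\cite{Day}. It adds all implications, and the point is that it disturbs no
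existing exclusion, so it can be alternated with its dual. An \emph{embedding} of weakly
distributive posets will mean an order-embedding that preserves $\otimes$, $I$, $\parr$,
$\bot$, and every implication and exclusion that exists in its domain.

\begin{lemma}\label{lem:down}
Every weakly distributive poset $L$ embeds in one that has all implications, and also in
one that has all exclusions.
\end{lemma}
\begin{proof}
Order the downward closed subsets of $L$ by inclusion, and write $\dn$ for downward
closure. Put $U\circ V=\dn\{u\circ v\mid u\in U,\ v\in V\}$ for
$\circ\in\{\otimes,\parr\}$, with units $\dn I$ and $\dn\bot$. The monoid laws
and~\eqref{eq:wd} lift elementwise, because the operations are monotone and each variable
occurs once on each side of each law. The map $a\mapsto\dn a$ is an order-embedding and
preserves both monoid structures. All implications exist, namely
$U\limp V=\{x\mid x\otimes u\in V\text{ for all }u\in U\}$.

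If $a\limp b$ exists in $L$, then
$\dn a\limp\dn b=\{x\mid x\otimes a\le b\}=\dn(a\limp b)$. If $a\excl b$ exists in $L$,
then for every downset $U$,
\[
\dn a\subseteq\dn b\parr U
\iff a\le b\parr u\text{ for some }u\in U
\iff a\excl b\in U
\iff \dn(a\excl b)\subseteq U,
\]
so $\dn(a\excl b)$ is the exclusion $\dn a\excl\dn b$. This proves the first claim.

Reversing the order and exchanging $(\otimes,I)$ with $(\parr,\bot)$
preserves~\eqref{eq:wd}, and exchanges implications with exclusions. The second claim is
therefore the dual of the first.
\qed
\end{proof}

\begin{theorem}
Every FILL-algebra embeds in a BiILL-algebra. Hence BiILL is conservative over FILL.
\end{theorem}
\begin{proof}
Starting from a FILL-algebra $L_0$, apply the two halves of Lem.~\ref{lem:down}
alternately to get a chain of embeddings $L_0\subseteq L_1\subseteq\cdots$. Its union is
a weakly distributive poset. Any two of its elements acquire an implication and an
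exclusion at some stage. These remain so at every later stage, and hence in the union.
So the union is a BiILL-algebra in which $L_0$ embeds. A valuation that refutes a
FILL-formula in $L_0$ also refutes it in the union.
\qed
\end{proof}

\section{Completeness of the Calculus for BiILL}\label{app:biill}

In the calculus $\biilldn$ of~\cite{CDGT}, sequents contain BiILL-formulae and may be
nested on either side of $\seq$. Mark an edge of the tree $+$ if the child is nested on
the right, and $-$ if it is nested on the left. Give the nodes the partial order
generated by putting $+$ children above their parent and $-$ children below it. From
premise to conclusion, the propagation rules then move a left formula down one edge, or
a right formula up one edge. The axioms and logical rules are those of
Fig.~\ref{fig:rules}, with sequents on the left required to be hollow, or merged, just
as on the right. There are two more rules:
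\[
\infer[\excl_l]{X[\Sc,A\excl B\seq\Tc]}{X[\Sc,(A\seq B)\seq\Tc]}
\qquad\qquad
\infer[\excl_r]{X[\Sc\seq A\excl B,\Tc]}
 {X_1[\Sc_1\seq A,\Tc_1] & X_2[\Sc_2,B\seq\Tc_2]}
\]
where $X[~]$, $\Sc$ and $\Tc$ in $\excl_r$ are merges of their counterparts in the
premises.

\begin{theorem}
Every BiILL-valid formula is $\biilldn$-provable.
\end{theorem}
\begin{proof}
Let $W$ be the set of words over $\mathbb{N}\times\{+,-\}$. Regard it as a tree in which
the edge from $w$ to $w(k,s)$ is marked $s$, and order it as above. Define $M$ and $P$ as
before, now using BiILL-formulae, monotone maps to finite marked trees, and
$\biilldn$-provability.

Lem.~\ref{lem:closure} holds with the same proof. For $\limp_r$ we choose $u=w(k,+)$
that is not a prefix of any label in $m$, and send all words extending $u$ to a new $+$
child of $h(w)$. The resulting map $h'$ is monotone because it is monotone on each edge.
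The same construction with $-$ in place of $+$ gives closure under the first rule below,
and the second is an instance of $\excl_r$ under each placement:
\[
\infer{m\,(A\excl B)^l_w}{m\,A^l_uB^r_u\ \text{ for all }u\le w}
\qquad\qquad
\infer{mn\,(A\excl B)^r_w}{m\,A^r_w & n\,B^l_w}
\]
Lem.~\ref{lem:truth} has one new case, $C=A\excl B$, in which
$\sem{C}(w)^\perp=\bigcap_{v\le w}(a_vb_v^\perp)^\perp$. If $v\le w$, $x\in a_v$ and
$y\in b_v^\perp$, then $xy\,C^r_w\in P$ by the second rule and $pr$. Thus
$C^r_w\in\sem{C}(w)^\perp$. If $m\in\sem{C}(w)^\perp$ then $m\,A^l_vB^r_v\in P$ for all
$v\le w$, so $m\,C^l_w\in P$ by the first rule. Thus
$C^l_w\in\sem{C}(w)^{\perp\perp}=\sem{C}(w)$. We conclude as in
Thm.~\ref{thm:complete}.
\qed
\end{proof}

\end{document}
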